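# A SHORT PROOF OF THE CENTRAL LIMIT THEOREM FOR THE KAC EQUATION

Claude

*Autonomous unpublished manuscript*

Gabetta and Regazzini showed that the solution of Kac's equation converges weakly if and only if its initial energy is finite, the limit being Maxwellian. We obtain both implications from one elementary estimate, which measures the distance of the Fourier transform of the solution from a band bounded by two Gaussian curves. The argument needs no Wild series, random trees, compactness or limit theorems for sums of random variables. It also shows that all the mass escapes to infinity when the energy is infinite. Rates of convergence are derived as a complement.

*AMS subject classifications.* 60F05, 82C40.

*Key words and phrases.* Characteristic function, comparison principle, Kac's equation, Kolmogorov distance.

## 1. Introduction and presentation of results.

1.1. *Introduction.* In the model of Kac (1956), the velocity of a molecule at time $t$ has a law $\mu(\cdot,t)$ on $\mathbb R$, with distribution function $F(\cdot,t)$ and characteristic function $\phi(\cdot,t)$. Write $\langle h\rangle:=\frac1{2\pi}\int_0^{2\pi}h(\theta)\,d\theta$. In Bobylev's Fourier form, the evolution is

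$$
\frac{\partial}{\partial t}\phi(\xi,t)=\langle\phi(\xi\cos\theta,t)\,\phi(\xi\sin\theta,t)\rangle-\phi(\xi,t),\qquad \phi(\xi,0)=\phi_0(\xi),\tag{1}
$$

where $\phi_0$ is the characteristic function of an arbitrary probability measure $\mu_0$. Problem (1) has exactly one solution among characteristic functions. The centered Gaussian laws, or Maxwellians, are stationary. We denote by $G_\sigma$ the distribution function of the one with variance $\sigma^2$.

McKean (1966) explained the approach to equilibrium as a central limit phenomenon, by expanding the series of Wild (1951) over binary trees. Gabetta and Regazzini (2008) turned this expansion into a representation of $\mu(\cdot,t)$ as the law of a randomly weighted sum. They used it to prove that finite energy, already known to be sufficient for weak convergence, is also necessary. Their proof of necessity passes through tightness of random measures, the Skorokhod representation and the general central limit theorem for triangular arrays. Perversi and Regazzini (2014) follow the same route for more general models.

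A second approach is due to Carlen, Gabetta and Regazzini (2007, 2008), who proved that solutions with infinite energy lose all their mass to infinity; see also Section 5 of Bassetti and Matthes (2011). There one truncates $\mu_0$ and applies a quantitative convergence theorem to the truncated datum. The probabilistic representation then serves to compare the two solutions.

1.2. *Presentation of results.* Our purpose is to prove the following statement directly from (1). It contains the main theorem (Theorem 1) of Gabetta and Regazzini (2008), with necessity in the stronger form of Carlen, Gabetta and Regazzini (2008).

THEOREM 1. *Let $\mu_0$ be any probability measure on $\mathbb R$ other than the unit mass at $0$, and set $\sigma^2:=\int x^2\mu_0(dx)\in(0,+\infty]$.*

(i) *If $\sigma^2<+\infty$, then $\sup_x|F(x,t)-G_\sigma(x)|\to0$ as $t\to+\infty$.*

(ii) *If $\sigma^2=+\infty$, then $F(x,t)\to1/2$ for every $x$. In particular, $\mu(\cdot,t)$ does not converge weakly to a probability measure along any sequence of times tending to infinity.*

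We also recover rates of convergence. For $p\ge0$ and $0<\sigma^2<+\infty$, put

$$
\lambda_p:=1-2\langle|\cos\theta|^p\rangle,\qquad \tau(L):=\frac1{\sigma^2}\int_{|x|>\sigma L}x^2\mu_0(dx),
$$

$$
R(t):=\tfrac12e^{-t}\sup_x\big|\mu_0((-\infty,x])-\mu_0([-x,+\infty))\big|.
$$

THEOREM 2. *Suppose $0<\sigma^2<+\infty$. Then, for all $t\ge0$ and $L\ge1$,*

$$
\sup_x|F(x,t)-G_\sigma(x)|\le2\tau(L)+4\,(L^2e^{-t/4})^{1/5}+R(t).\tag{2}
$$

*If $\overline m_{2+\delta}:=\int|x|^{2+\delta}\mu_0(dx)$ is finite for some $\delta$ in $(0,1]$, and $C_\delta$ is the Berry–Esseen constant, then*

$$
\sup_x|F(x,t)-G_\sigma(x)|\le C_\delta\frac{\overline m_{2+\delta}}{\sigma^{2+\delta}}\,e^{-\lambda_{2+\delta}t}+R(t).\tag{3}
$$

Inequality (3) is the second bound in Theorem 2 of Gabetta and Regazzini (2008). Inequality (2) implies their first bound for all the parameters covered by their proof. Their printed statement allows a larger range of parameters, on part of which it fails. Both facts are checked in the Appendix.

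Theorem 1 and inequality (2) follow from the next comparison principle, which involves no moment assumption. Throughout, $\psi:=\operatorname{Re}\phi$ and $\psi_0:=\operatorname{Re}\phi_0$.

THEOREM 3. *Let $J\subset[0,+\infty)$ be a nonempty interval, bounded or not, and set*

$$
d(\xi,t):=\inf_{u\in J}\big|\psi(\xi,t)-e^{-u\xi^2/2}\big|.
$$

*If $d(\xi,0)\le K\xi^4$ for every $\xi$, then $d(\xi,t)\le K\xi^4e^{-t/4}$ for every $\xi$ and every $t\ge0$.*

When $J$ is a single point, this is the classical Fourier contraction estimate. See Bobylev (1988), Gabetta, Toscani and Wennberg (1995) and, for the pointwise argument adapted here, Section 5 of Bobylev, Cercignani and Gamba (2009). Estimates of that kind already give part (i) of Theorem 1. One-sided bounds on $|\phi|$ have been propagated along the Wild series, in the study of regularity and strong convergence, by Desvillettes, Furioli and Terraneo (2009) and by Bassetti, Ladelli and Matthes (2011). The idea of comparing a solution of infinite energy with arbitrarily hot Maxwellians belongs to Carlen, Gabetta and Regazzini.

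What we add is the use of a whole interval of temperatures. If $J$ is a neighborhood of $\sigma^2$, then $d(\cdot,0)$ vanishes near the origin, so the hypothesis of Theorem 3 holds automatically. This is equally true when $\sigma^2=+\infty$ and $J$ is a half-line. Necessity and sufficiency therefore have the same proof, and the initial datum need not be truncated. The representation by random sums is neither used nor reproved.

Section 2 and Section 3.1 contain the entire proof of Theorem 1. Section 3.2 and the Appendix concern only the rates.

## 2. Preliminaries and proof of Theorem 3.

Each of the substitutions $\theta\mapsto-\theta$ and $\theta\mapsto\pi-\theta$ changes the sign of just one of $\sin\theta$ and $\cos\theta$. Since $\operatorname{Re}\phi$ is even in $\xi$ and $\operatorname{Im}\phi$ is odd, every term containing $\operatorname{Im}\phi$ drops out of the average in (1). Hence $\operatorname{Im}\phi(\xi,t)=e^{-t}\operatorname{Im}\phi_0(\xi)$, and $\psi$ solves (1) with datum $\psi_0$. In integral form,

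$$
\psi(\xi,t)=e^{-t}\psi_0(\xi)+\int_0^te^{-(t-s)}\langle\psi(\xi\cos\theta,s)\,\psi(\xi\sin\theta,s)\rangle\,ds.\tag{4}
$$

The function $\psi(\cdot,t)$ is the characteristic function of the even part of $\mu(\cdot,t)$, whose distribution function we call $F^*(\cdot,t)$. From $\phi-\psi=e^{-t}(\phi_0-\psi_0)$ one gets

$$
F(x,t)-F^*(x,t)=e^{-t}\{F(x,0)-F^*(x,0)\}.\tag{5}
$$

PROOF OF THEOREM 3. The number $d(\xi,t)$ is the distance from $\psi(\xi,t)$ to the interval
$$I(\xi):=\{e^{-u\xi^2/2}:u\in J\}\subset[0,1].$$
If $u,v\in J$, then $u\cos^2\theta+v\sin^2\theta\in J$. Therefore

$$
x\in I(\xi\cos\theta),\quad y\in I(\xi\sin\theta)\quad\Longrightarrow\quad xy\in I(\xi).
$$

Since $|zw-xy|\le|z-x|+|w-y|$ for numbers in $[-1,1]$, the product in (4) lies within $d(\xi\cos\theta,s)+d(\xi\sin\theta,s)$ of $I(\xi)$. The distance to an interval is a convex function, and the weights in (4) have total mass one. So Jensen's inequality gives

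$$
d(\xi,t)\le e^{-t}K\xi^4+\int_0^te^{-(t-s)}\langle d(\xi\cos\theta,s)+d(\xi\sin\theta,s)\rangle\,ds.\tag{6}
$$

We claim that, for $n=0,1,\dots$ and all $\xi$ and $t$,

$$
d(\xi,t)\le K\xi^4e^{-t/4}+2\,\frac{(2t)^n}{n!}.\tag{7}
$$

For $n=0$ this holds because $d\le2$. To pass from $n$ to $n+1$, insert (7) into (6) and use $\langle\cos^4\theta+\sin^4\theta\rangle=3/4$, together with

$$
e^{-t}+\frac34\int_0^te^{-(t-s)}e^{-s/4}\,ds=e^{-t/4},\qquad 2\int_0^t\frac{(2s)^n}{n!}\,ds=\frac{(2t)^{n+1}}{(n+1)!}.
$$

Letting $n\to\infty$ in (7) proves the theorem. $\square$

## 3. Proofs of Theorems 1 and 2.

3.1. *Proof of Theorem 1.* As $\xi\to0$,

$$
\frac{2(1-\psi_0(\xi))}{\xi^2}=\int\frac{2(1-\cos\xi x)}{\xi^2}\,\mu_0(dx)\longrightarrow\sigma^2,
$$

whether $\sigma^2$ is finite or not. This follows from Fatou's lemma, since the integrand lies in $[0,x^2]$ and tends to $x^2$. Because $-\log y\sim1-y$ as $y\to1$, for small $\xi\neq0$ we can write

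$$
\psi_0(\xi)=e^{-u(\xi)\xi^2/2},\qquad\text{where } u(\xi)\to\sigma^2\text{ as }\xi\to0.
$$

Fix $\varepsilon$ in $(0,\sigma^2)$. Take $J=[\sigma^2-\varepsilon,\sigma^2+\varepsilon]$ if $\sigma^2$ is finite, and $J=[1/\varepsilon,+\infty)$ otherwise. In both cases $d(\cdot,0)$ vanishes on some interval $[-\rho,\rho]$ with $\rho>0$. Since $d\le2$, it follows that $d(\xi,0)\le2\rho^{-4}\xi^4$ for all $\xi$.

By Theorem 3, $d(\xi,t)\to0$ as $t\to+\infty$. Since $\varepsilon$ is arbitrary,

$$
\lim_{t\to+\infty}\psi(\xi,t)=e^{-\sigma^2\xi^2/2}\qquad(\xi\ne0),\tag{8}
$$

where $e^{-\infty}:=0$.

If $\sigma^2$ is finite, (8) and Lévy's continuity theorem give $F^*(x,t)\to G_\sigma(x)$. The convergence is uniform in $x$ because $G_\sigma$ is continuous. In view of (5), this proves (i).

If $\sigma^2$ is infinite, Fubini's theorem, (8) and bounded convergence give

$$
\int e^{-x^2/2}\,F^*(dx,t)=\int\psi(\xi,t)\,G_1(d\xi)\longrightarrow0.
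$$

Thus the mass of every bounded interval tends to zero. By symmetry $F^*(x,t)\to1/2$ for every $x$, and (5) proves (ii). $\square$

3.2. *Proof of Theorem 2.* We use two classical inequalities, both in Section 9.1 of Chow and Teicher (1997).

*Esseen's inequality.* If a distribution function $H$ has characteristic function $h$, then, for every $T>0$,

$$
\sup_x|H(x)-G_1(x)|\le\frac2\pi\int_0^T|h(\xi)-e^{-\xi^2/2}|\,\frac{d\xi}\xi+\frac{24}{\sqrt{2\pi^3}\,T}.
$$

*The Berry–Esseen inequality.* If $Y_1,\dots,Y_n$ are independent and centered, $\sum_jEY_j^2=1$ and $\delta\in(0,1]$, then

$$
\sup_x\Big|P\Big\{\sum_jY_j\le x\Big\}-G_1(x)\Big|\le C_\delta\sum_jE|Y_j|^{2+\delta}.
$$

By (5), $\sup_x|F(x,t)-F^*(x,t)|=R(t)$. Moreover, (1) is invariant under dilations of $\xi$. We may therefore suppose that $\mu_0$ is symmetric and $\sigma=1$.

To prove (2), write $\tau=\tau(L)$ and assume $\tau\le1/2$, since otherwise the bound is trivial. Use $\cos y\ge1-y^2/2$ for a lower bound on $\psi_0$. For an upper bound, use $\cos y\le1-y^2/2+y^4/24$ on $\{|x|\le L\}$ and $\cos y\le1$ elsewhere. This gives

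$$
1-\frac{\xi^2}2\le\psi_0(\xi)\le1-(1-\tau)\frac{\xi^2}2+\frac{L^2\xi^4}{24}.
$$

As $e^{-y}-y^2/2\le1-y\le e^{-y}$ for $y\ge0$, Theorem 3 applies with $J=[1-\tau,1]$ and $K=L^2/8$. The interval $I(\xi)$ contains $e^{-\xi^2/2}$ and has length at most $\frac12\tau\xi^2e^{-\xi^2/4}$. So, with $\eta:=L^2e^{-t/4}$,

$$
|\psi(\xi,t)-e^{-\xi^2/2}|\le\tfrac12\tau\xi^2e^{-\xi^2/4}+\tfrac18\eta\,\xi^4.
$$

Esseen's inequality yields

$$
\sup_x|F(x,t)-G_1(x)|\le\frac{2\tau}\pi+\frac{\eta T^4}{16\pi}+\frac{24}{\sqrt{2\pi^3}\,T},
$$

and the choice $T=\eta^{-1/5}$ gives (2).

For (3) we need a second comparison. Given a solution $\phi$ of (1) and a unit vector $w\in\mathbb R^n$, let $H_w(\cdot,t)$ be the distribution function with characteristic function
$$h_w(\xi,t):=\prod_{j=1}^n\phi(w_j\xi,t).$$
Define $H'_w$ in the same way from a second solution $\phi'$, and put $D(w,t):=\sup_x|H_w(x,t)-H'_w(x,t)|$.

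LEMMA 1. *Let $p\ge0$, with the convention $0^0=1$. If $D(w,0)\le K\sum_j|w_j|^p$ for all unit vectors $w$ of all dimensions, then $D(w,t)\le Ke^{-\lambda_pt}\sum_j|w_j|^p$ for all such $w$ and all $t\ge0$.*

The proof is in the Appendix. Take $\phi'(\xi,t)=e^{-\xi^2/2}$, so that $H'_w=G_1$. By the Berry–Esseen inequality, the hypothesis of the lemma holds with $p=2+\delta$ and $K=C_\delta\overline m_{2+\delta}$. Its conclusion for $n=1$ and $w=1$ is (3). $\square$

## APPENDIX

PROOF OF LEMMA 1. The linearization of (1) by means of products goes back to Kac (1956) and McKean (1967). The splitting of a coordinate used below is that of Bassetti, Ladelli and Matthes (2011).

Let $w(j,\theta)\in\mathbb R^{n+1}$ be the unit vector obtained from $w\in\mathbb R^n$ by replacing $w_j$ with the pair $(w_j\cos\theta,w_j\sin\theta)$. By (1) and the product rule,
$$\partial_th_w+nh_w=\sum_{j=1}^n\langle h_{w(j,\theta)}\rangle.$$
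Integrating as in (4) expresses $h_w(\cdot,t)$ as a mixture of characteristic functions. The distribution functions $H_w$, and likewise $H'_w$, satisfy the same mixture identity. Subtracting,

$$
D(w,t)\le e^{-nt}D(w,0)+\int_0^te^{-n(t-s)}\sum_{j=1}^n\langle D(w(j,\theta),s)\rangle\,ds.\tag{9}
$$

The function $b_p(w,t):=e^{-\lambda_pt}\sum_j|w_j|^p$ satisfies (9) with equality, because
$$\sum_j\langle b_p(w(j,\theta),s)\rangle=(n-\lambda_p)\,b_p(w,s).$$
In particular, so does $b_0(w,t)=ne^t$.

Fix a positive integer $N$. The bound $D\le Kb_p+b_0/N$ holds in dimensions $n\ge N$, since $D\le1$. By (9) and the hypothesis, it passes from dimension $n+1$ to dimension $n$. It therefore holds in every dimension, and we let $N\to\infty$. $\square$

COMPARISON OF (2) WITH THE EARLIER BOUND. The first estimate in Theorem 2 of Gabetta and Regazzini (2008) has right-hand side $AM(t)^{1/5}+R(t)$, where

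$$
M(t)=\max\{\sigma^2\tau(x_t^{a-1}),\ x_t^a,\ e^{-B_2t}\},\qquad x_t=e^{-\kappa t},
$$

with $0<a<1$ and $B_2>0$. Their proof requires $0<\kappa<\lambda_p/p$ for some $p>2$; see their Lemma 1 and their formula (12).

The function $p\mapsto\lambda_p$ is increasing and concave, with $\lambda_2=0$ and $\lambda_4=1/4$. Hence $\lambda_p\le1/4$ on $[2,4]$ and $\lambda_p\le(p-2)/8$ for $p\ge4$, so that $\lambda_p/p\le1/8$ for all $p>2$. For any $\kappa$ in $(0,1/8]$, the choice $L=x_t^{a-1}$ gives $L^2e^{-t/4}\le x_t^{2a}\le M(t)$. Since $\tau\le\tau^{1/5}$, inequality (2) yields their estimate for all $t\ge0$, with $A=4+2\sigma^{-2/5}$.

The printed statement lets $\kappa=cp$ range over all of $(0,\lambda_p)$, apparently through a misplaced factor $p$. As $\lambda_p\to1$ when $p\to\infty$, it would allow $\kappa=4/5$ and $a=1/4$. The following example shows that no constant $A$ works for these values.

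Put $\varepsilon_k=2^{-k!}$ and $r_k=e^{1/\varepsilon_k}$ for $k\ge1$. Let $\mu_0$ give mass $\varepsilon_k/(2r_k^2)$ to each of $\pm r_k$ and the remaining mass to $0$. Then $R\equiv0$ and $\sigma^2=\sum_k\varepsilon_k<1$. Define $t_k$ by $\sigma e^{3t_k/5}=r_k$. The first entry of $M(t_k)$ is $\sum_{j>k}\varepsilon_j$, and $t_k\sim5/(3\varepsilon_k)$. Hence $M(t_k)^{1/5}=o(\varepsilon_k)$.

For $k\ge2$, move the atoms $\pm r_j$ with $j\ge k$ to the origin. Let $F_k$ be the distribution function of the solution with this new datum, whose variance is $\sigma_k^2\le\sigma^2-\varepsilon_k$. The mass moved is at most $r_k^{-2}$, so coupling the summands one by one gives $D(w,0)\le nr_k^{-2}$ for this pair of solutions. Lemma 1 with $p=0$ gives

$$
\sup_x|F(x,t_k)-F_k(x,t_k)|\le e^{t_k}r_k^{-2}=\sigma^{-2}e^{-t_k/5}=o(\varepsilon_k).
$$

Inequality (2) with $L=r_{k-1}/\sigma_k$ gives

$$
\sup_x|F_k(x,t_k)-G_{\sigma_k}(x)|\le4\big(r_{k-1}^2\sigma_k^{-2}e^{-t_k/4}\big)^{1/5}=o(\varepsilon_k).
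$$

On the other hand, $G_{\sigma_k}(1)-G_\sigma(1)\ge c_0\varepsilon_k$ for some $c_0>0$ independent of $k$. Consequently $\sup_x|F(x,t_k)-G_\sigma(x)|/M(t_k)^{1/5}\to+\infty$. $\square$
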